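\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bw}{\boldsymbol{w}}

\begin{document}

\begin{center}
{\large\bf A SIMPLE PROOF OF THE BURNASHEV--YAMAMOTO BOUND \\
FOR BSC WITH NOISY FEEDBACK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\begin{quotation} \normalsize A subexponential number of messages
is sent over a binary symmetric channel whose outputs return to the
transmitter through a second binary symmetric channel. Burnashev and
Yamamoto gave a lower bound for the error exponent of this system,
which exceeds the no-feedback exponent when the feedback noise is
below a critical level. We derive their bound from a single
Bhattacharyya estimate, applied to a transmission method that has no
thresholds. The exponent obtained is strictly larger than theirs,
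and it exceeds the no-feedback exponent for every feedback crossover
probability below $1/2$.
\end{quotation}}

\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main results}
\end{center}

One of $M = M_n$ equiprobable messages $\theta_1,\ldots,\theta_M$ is
to be sent in $n$ uses of ${\rm BSC}(p)$, where $0<p<1/2$,
$M\to\infty$ and $\ln M = o(n)$. Each output symbol goes back to the
transmitter, at once and uncoded, through an independent
${\rm BSC}(p_1)$ with $0\le p_1<1/2$. Put $q=1-p$ and $q_1=1-p_1$.
Let $F(p,p_1)$ be the upper limit of $n^{-1}\ln(1/P_{\rm e})$, where
$P_{\rm e}$ is the error probability of the best transmission
method. Without feedback the corresponding exponent is
$$
E = E(p) = \frac14\ln\frac{1}{4pq}\,.
$$

Berlekamp \cite{Ber} showed that noiseless feedback increases this
exponent. Burnashev and Yamamoto \cite{BY08} proved that some gain
survives if $p_1$ is below a critical level $p_0(p)$. In their
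method the transmitter changes its code at one ``switching'' moment,
and then uses two opposite codewords for the two leading messages.
The receiver applies a threshold test to decide whether to trust
this second phase. Three kinds of error have to be estimated. The
hardest is that the two ends select different pairs, and it is
handled by counting joint types of the forward and feedback noises
and maximizing over six variables.

The method was extended to positive rates in \cite{BY10}, still with
the threshold and the three kinds of error, and to the Gaussian
channel by Xiang and Kim \cite{XK}. Stronger Gaussian results were
obtained in \cite{BY12,BY14} with maximum likelihood decoding and
thresholds at the transmitter, at the price of a longer analysis. It
is shown in \cite{BY12} that the Gaussian channel has no critical
noise level. Remark~2 of that paper asserts the same for the BSC; we
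do not know of a published proof.

We take the two phases and the opposite codewords from \cite{BY08}.
The rule that pairs the true message with its strongest rival is
from \cite{BY10}. Maximum likelihood decoding, and the idea of
keeping unselected messages orthogonal to the selected ones, come
from \cite{BY12}. Our change is to give {\it every pair of messages
its own pair of opposite codewords}. Two messages that choose each
other as rivals are then separated in all positions of the second
phase. In any other case they are separated in half of the
positions, just as without feedback. So a wrong choice of rival
needs no safeguard, and the whole estimate reduces to a product over
coordinates.

To state the bound of \cite{BY08}, let
$h(x)=-x\ln x-(1-x)\ln(1-x)$, $z=q/p$ and $z_1=q_1/p_1$. For
$0\le t\le t_0=1/2-p$, which is the range used in
\cite[\S\,3]{BY08}, define
\begin{equation}\label{G}
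\begin{gathered}
3G_1(t,p)=\ln\frac{1}{qp^2}-
\max_a\left\{2h(a)+h(a+t)+(a+t)\ln z\right\},\\
3G_2(t,p,p_1)=(2c_0+t)\ln z-h(c_0+t)-h(c_0)
+[2+t-2(1+t)b_1]\ln z_1\\
-\,(1+t)h(b_1)-(1-t)h\left[\frac{(1+t)b_1-t}{1-t}\right]
-2\ln(qq_1)\,,\\
c_0=\frac{2(1-t)}{2+t(z^2-1)+\sqrt{4z^2+t^2(z^2-1)^2}}\,,\\
b_1=\frac{2z_1^2}{(2+t)z_1^2-t+\sqrt{4z_1^2+t^2(z_1^2-1)^2}}\,,
\end{gathered}
\end{equation}
with $G_2=\infty$ if $p_1=0$. The critical level $p_0(p)$ is the
value of $p_1$ for which $3G_2(t_0,p,p_1)=4E$. Put
\begin{equation}\label{F1}
F_1(p,p_1)=\max_{0\le t\le t_0}
\frac{6E\min\{G_1(t,p),G_2(t,p,p_1)\}}
{3\min\{G_1(t,p),G_2(t,p,p_1)\}+4E}\,.
\end{equation}
The theorem of \cite{BY08} says that $F(p,p_1)\ge F_1(p,p_1)>E$ for
$p_1<p_0(p)$.

Our exponent is defined through one function of $\lambda\ge0$:
\begin{equation}\label{phi}
\begin{gathered}
A=q_1e^{-\lambda}+p_1e^{\lambda},\qquad
B=q_1e^{\lambda}+p_1e^{-\lambda},\\
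\varphi(\lambda)=\frac{\sqrt A+\sqrt B}{2}
\left(q\sqrt A+p\sqrt B\right),\qquad
\Delta=-\ln\min_{\lambda\ge0}\varphi(\lambda)\,.
\end{gathered}
\end{equation}
We have $\varphi(0)=1$, $\varphi'(0)=-(q-p)(q_1-p_1)/2<0$, and
$\varphi(\lambda)\to\infty$ as $\lambda\to\infty$. Hence the minimum
is attained at some $\lambda>0$, and $\Delta>0$.

\medskip

{T h e o r e m}. {\it For all $0<p<1/2$ and $0\le p_1<1/2$, a method
with one switching moment gives
\begin{equation}\label{main}
F(p,p_1)\ge F_*(p,p_1):=E+\frac{E\Delta}{4E+\Delta}>E\,.
\end{equation}
Moreover, $F_*(p,p_1)>F_1(p,p_1)$. If $p_1<p_0(p)$, then also
$F_1(p,p_1)>E$.}

\medskip

{E x a m p l e\, 1}. If $p_1=0$, then
$2\varphi=1+qe^{-\lambda}+pe^{\lambda}$, and so
$\Delta=\ln2-\ln(1+2\sqrt{pq})$. This is the cutoff rate of the
forward channel.

\medskip

{E x a m p l e\, 2}. Let $p=(1-\varepsilon)/2$,
$\varepsilon\to0$, and $r=1-2p_1$. Then
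$$
2\varphi=\cosh\lambda-\varepsilon r\sinh\lambda+
\sqrt{1+(1-r^2)\sinh^2\lambda}\,.
$$
The minimizing $\lambda$ is $O(\varepsilon)$, and expansion to second
order gives
$$
\Delta=\frac{r^2\varepsilon^2}{4(2-r^2)}+O(\varepsilon^4)\,,\qquad
\frac{F_*(p,p_1)}{E}\to1+\frac{r^2}{8-3r^2}\,.
$$
For $p_1=0$ the gain is $20\%$, against $14.3\%$ in \cite{BY08}. At
the limiting critical level $p_1\approx0.067$ of \cite{BY08}, where
$r^2=3/4$, it is still $13\%$.

\medskip

{\it Remark} 1. In \cite{BY08} the symbol $F_1$ is attached to the
threshold method, and the value (\ref{F1}) comes from an upper bound
on the error probability of that method. Here $F_1$ denotes the
value itself, and we reach it by a different method.

\medskip

All the probabilistic work is in \S\,2, which proves (\ref{main}).
In \S\,3 we compare $F_*$ with $F_1$ by dropping nonnegative terms
from an identity. The Appendix rewrites the formulas (\ref{G}) in
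the form needed for that comparison.

\medskip

\begin{center}
{\large\bf \S\,2. Channel with noisy feedback. Proof of the formula
(\ref{main})}
\end{center}

Phase I has length $m=\lfloor\gamma n\rfloor$, where
$\gamma=4E/(4E+\Delta)$, and phase II has length $n-m$. We write $d$
for the Hamming distance. All terms $o(n)$ below are uniform in the
message indices.

For each length $N\le n$ there are $M^2$ binary words whose mutual
distances differ from $N/2$ by at most $\sqrt{2n\ln M}=o(n)$.
Indeed, for independent uniform words a given pair fails with
probability at most $2M^{-4}$, by Hoeffding's inequality
${\bf P}\{|d-N/2|\ge s\}\le2e^{-2s^2/N}$ \cite{Hoe}, and there are
fewer than $M^4/2$ pairs. Take such words $\bx_1,\ldots,\bx_M$ of
length $m$, and such words $\bs_{ij}$, $1\le i<j\le M$, of length
$n-m$. Let $\bs_{ji}$ be the complement of $\bs_{ij}$. Then
\begin{equation}\label{dist}
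d(\bs_{ij},\bs_{ji})=n-m\,,\qquad
d(\bs_{ij},\bs_{kl})=\frac{n-m}{2}+o(n)\quad
\mbox{if }\{i,j\}\ne\{k,l\}\,.
\end{equation}

{\bf Transmission}. For the message $\theta_i$, the word $\bx_i$ is
sent in phase I. The receiver gets $\by$, and the transmitter sees a
noisy copy $\bx'$ of $\by$. The transmitter chooses as its
{\it rival} the index $j\ne i$ that minimizes $d(\bx_j,\bx')$ (the
least such index in case of a tie). In phase II it sends $\bs_{ij}$,
and the receiver gets $\bw$.

{\bf Decoding}. The receiver chooses a message of maximum likelihood
given $(\by,\bw)$.

\medskip

Let $W$ denote the transition probability of the forward channel on
blocks, and let $\rho=2\sqrt{pq}=e^{-2E}$. For any two words
$\bx,\tilde\bx$ of equal length,
$\sum_{\by}\sqrt{W(\by|\bx)W(\by|\tilde\bx)}=\rho^{d(\bx,\tilde\bx)}$.
Let $\pi_{ij}(\by)$ be the probability that the rival is $j$, given
$\theta_i$ and $\by$. The likelihood of $\theta_i$ is
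$$
P_i(\by,\bw)=W(\by|\bx_i)\sum_{j\ne i}\pi_{ij}(\by)\,W(\bw|\bs_{ij})\,.
$$
An error on $\theta_i$ requires $P_k\ge P_i$ for some $k\ne i$, and
then $P_i\le\sqrt{P_iP_k}$. This is the usual Bhattacharyya argument
(see \cite{Gal}). Since the square root of a sum is at most the sum
of the square roots, we get
\begin{equation}\label{Bh}
\begin{gathered}
{\bf P}\{\mbox{error}\,|\,\theta_i\}\le
\sum_{k\ne i}\sum_{\by,\bw}\sqrt{P_i(\by,\bw)P_k(\by,\bw)}
\le\sum_{k\ne i}\ \sum_{j\ne i}\ \sum_{l\ne k}T_{ij,kl}\,,\\
T_{ij,kl}=\rho^{d(\bs_{ij},\bs_{kl})}\sum_{\by}
\sqrt{W(\by|\bx_i)W(\by|\bx_k)\,\pi_{ij}(\by)\,\pi_{kl}(\by)}\,.
\end{gathered}
\end{equation}

In the term with $j=k$ and $l=i$ we bound both factors $\pi$ by $1$.
By (\ref{dist}),
\begin{equation}\label{T1}
T_{ik,ki}\le\rho^{\,n-m+m/2+o(n)}=e^{-nE-(n-m)E+o(n)}\,.
\end{equation}

In every other term $j\ne k$ or $l\ne i$. As $T_{ij,kl}=T_{kl,ij}$,
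we may assume that $j\ne k$, so that $i,j,k$ are distinct. We bound
$\pi_{kl}$ by $1$. The index $j$ can be preferred to $k$ only if
$d(\bx_j,\bx')\le d(\bx_k,\bx')$. Hence, with the minimizing
$\lambda$ from (\ref{phi}),
$$
\pi_{ij}(\by)\le{\bf E}\left[
e^{\lambda\left(d(\bx_k,\bx')-d(\bx_j,\bx')\right)}\,\Big|\,\by\right].
$$
The right-hand side is a product over the positions where $\bx_j$
and $\bx_k$ differ. The factor is $A$ where $\by$ agrees with
$\bx_k$, and $B$ where it agrees with $\bx_j$. After this
substitution the sum over $\by$ in (\ref{Bh}) is itself a product
over positions, with the following factors:
$$
\begin{array}{c|c|c|c}
x_i=x_j=x_k & x_i\ne x_j=x_k & x_k\ne x_i=x_j & x_j\ne x_i=x_k\\
\hline
\rule{0pt}{16pt}1 & \rho & \rho\,(\sqrt A+\sqrt B)/2 &
q\sqrt A+p\sqrt B
\end{array}
$$
The numbers of positions in any two of the last three columns add up
to a distance between two codewords, that is, to $m/2+o(n)$. So each
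of these columns has $m/4+o(n)$ positions, and the product equals
$[\rho^2\varphi(\lambda)]^{m/4}e^{o(n)}$. By (\ref{dist}),
\begin{equation}\label{T2}
T_{ij,kl}\le\rho^{(n-m)/2}\,\rho^{m/2}\,e^{-m\Delta/4+o(n)}
=e^{-nE-m\Delta/4+o(n)}\,.
\end{equation}

Our choice of $\gamma$ gives
$(1-\gamma)E=\gamma\Delta/4=E\Delta/(4E+\Delta)$. Thus both
(\ref{T1}) and (\ref{T2}) have the right-hand side
$e^{-nF_*+o(n)}$. The sum (\ref{Bh}) has fewer than $M^3=e^{o(n)}$
terms, and (\ref{main}) follows. $\qquad\Box$

\medskip

\begin{center}
{\large\bf \S\,3. Comparison of exponents. Proof of theorem}
\end{center}

Let $D(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}$, and abbreviate
$D(x)=D(x\|p)$, $D_1(x)=D(x\|p_1)$. For $b,c,u,v\in[0,1]$ write
$\tau=b-c$ and put
$$
\begin{gathered}
\Phi_1=D(b)+D(1-b)+D(c)\,,\\
\Phi_2=D(b)+D(c)+(1+\tau)D_1(u)+(1-\tau)D_1(v)\,.
\end{gathered}
$$
The function $\Phi_2$ is considered only on the set where
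\begin{equation}\label{con}
(1+\tau)u-(1-\tau)v=\tau\,.
\end{equation}
In this notation the formulas (\ref{G}) read as follows (the check
is in the Appendix).

\medskip

{L e m m a}. {\it For $0\le t\le t_0$ we have
$3G_1(t,p)=\min\limits_{\tau=t}\Phi_1$ and, if $p_1>0$,
$3G_2(t,p,p_1)=\min\limits_{\tau=t}\Phi_2$.}

\medskip

The function $\Phi_1$ is convex. Since
\begin{equation}\label{half}
D(b)+D(1-b)=4E+2D(b\,\|\,1/2)\,,
\end{equation}
its least value is $4E$, attained only at $(b,c)=(1/2,p)$, where
$\tau=t_0$. For $\Phi_2$ we use the coordinates $b$, $c$,
$(1+\tau)u$, $(1-\tau)v$. In them the condition (\ref{con}) is
linear, and $\Phi_2$ is convex because $sD_1(x/s)$ is convex in
$(s,x)$. It vanishes at $b=c=p$, $u=v=p_1$, where (\ref{con}) holds
and $\tau=0$. A convex function does not increase as we move along a
segment towards its minimum point. Stopping when $\tau=t$, we obtain
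for $0\le t\le t_0$
\begin{equation}\label{mono}
\Phi_1\ge3G_1(t,p)\quad\mbox{if }\tau\le t\,,\qquad\quad
\Phi_2\ge3G_2(t,p,p_1)\quad\mbox{if }\tau>t\,.
\end{equation}

{\bf The inequality $F_*>F_1$}. Take the minimizing $\lambda>0$ in
(\ref{phi}) and set
$$
b=\frac{\sqrt A}{\sqrt A+\sqrt B}\,,\qquad
c=\frac{p\sqrt B}{q\sqrt A+p\sqrt B}\,,\qquad
u=\frac{p_1e^{\lambda}}{A}\,,\qquad
v=\frac{p_1e^{-\lambda}}{B}\,.
$$
Differentiating in $\lambda$, we have $(\ln A)'=2u-1$,
$(\ln B)'=1-2v$, and
\begin{equation}\label{stat}
0=2(\ln\varphi)'=(1+\tau)(2u-1)+(1-\tau)(1-2v)\,.
\end{equation}
This is the condition (\ref{con}). Direct substitution gives
$$
\begin{gathered}
2D(b\,\|\,1/2)+2D(c)=(1+\tau)\ln A+(1-\tau)\ln B+2\Delta\,,\\
D_1(u)=\lambda(2u-1)-\ln A\,,\qquad D_1(v)=\lambda(1-2v)-\ln B\,.
\end{gathered}
$$
Add these three equalities with weights $1$, $1+\tau$, $1-\tau$, and
use (\ref{stat}) and (\ref{half}). The result is the identity
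\begin{equation}\label{id}
4E+2\Delta=D(b)+D(1-b)+2D(c)+(1+\tau)D_1(u)+(1-\tau)D_1(v)\,.
\end{equation}
Each of $\Phi_1$, $\Phi_2$ is obtained from the right-hand side by
dropping nonnegative terms. One of them is $D(c)$, which is positive
because $B>A$ makes $c>p$. So, by (\ref{mono}),
$$
4E+2\Delta>\max\{\Phi_1,\Phi_2\}\ge
3\min\{G_1(t,p),G_2(t,p,p_1)\}\,,\qquad0\le t\le t_0\,.
$$
(If $p_1=0$, then $u=v=\tau=0$, and only the first half of
(\ref{mono}) is used.) Now apply the increasing function
$\psi(g)=2gE/(g+4E)$. It turns the left-hand side into $F_*$, and
the right-hand side into the fraction in (\ref{F1}). Hence
$F_*>F_1$.

\medskip

{\bf The inequality $F_1>E$ for $p_1<p_0(p)$}. As $\psi(4E)=E$, we
need a value of $t$ for which both $3G_1$ and $3G_2$ exceed $4E$. By
the lemma and (\ref{half}), $3G_1(t,p)>4E$ for every $t<t_0$. This
settles the case $p_1=0$.

The function $g(p_1)=\min_{\tau=t_0}\Phi_2$ is convex on $(0,1/2]$,
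because $D(x\|y)$ is jointly convex. It tends to infinity as
$p_1\to0$, because (\ref{con}) forces $u\ge t_0/(1+t_0)$. The choice
$c=p$, $b=u=v=1/2$ shows that $g(1/2)\le2E$. Therefore $g$ takes the
value $4E$ exactly once, at $p_0(p)$, and
$3G_2(t_0,p,p_1)=g(p_1)>4E$ for $p_1<p_0(p)$. By continuity of
(\ref{G}), the inequality $3G_2>4E$ persists for some $t<t_0$. This
completes the proof of the theorem. $\qquad\Box$

\bigskip

\hfill {\large\sl APPENDIX}

\medskip

{P r o o f \, o f \, l e m m a}. We use
\begin{equation}\label{D}
D(x)=x\ln z-h(x)-\ln q\,,\qquad D'(x)=\ln\frac{zx}{1-x}\,,
\end{equation}
and the same formulas for $D_1$ with $z_1,q_1$. For $b=1-a$ and
$c=1-a-t$ they give
$$
\Phi_1=\ln\frac1{qp^2}-2h(a)-h(a+t)-(a+t)\ln z\,,
$$
which proves the first claim.

For $\tau=t$ the function $\Phi_2$ is the sum of $D(c+t)+D(c)$,
where $0\le c\le1-t$, and $(1+t)D_1(u)+(1-t)D_1(v)$, where
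$0\le v\le1$ and $u$ is determined by (\ref{con}). Each part is a
convex function of one variable whose derivative runs from $-\infty$
to $+\infty$. So the minimum is at the interior point where
$$
z^2c(c+t)=(1-c)(1-c-t)\,,\qquad z_1^2uv=(1-u)(1-v)\,.
$$
Put $u=1-\beta$. Then (\ref{con}) gives
\begin{equation}\label{uv}
1-v=\frac{(1+t)\beta-t}{1-t}\,,\qquad
(1+t)u+(1-t)v=2+t-2(1+t)\beta\,,
\end{equation}
and the two equations become
$$
\begin{gathered}
(z^2-1)c^2+[2+t(z^2-1)]c-(1-t)=0\,,\\
(1+t)(z_1^2-1)\beta^2-[(2+t)z_1^2-t]\beta+z_1^2=0\,.
\end{gathered}
$$
Their discriminants are the two radicands in (\ref{G}). The only
positive root of the first equation is $c_0$. The left-hand side of
the second equals $-1$ at $\beta=1$, so only its smaller root is
below $1$, and that root is $b_1$. Substituting $c=c_0$ and
$\beta=b_1$ into $\Phi_2$ by means of (\ref{D}) and (\ref{uv}) gives
the expression for $3G_2$ in (\ref{G}). $\qquad\Box$

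\bigskip

\renewcommand{\refname}{\centerline{\large\rm REFERENCES}}
\end{document}
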